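\documentclass{amsart}
\usepackage{amssymb,latexsym}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Rn}{\mathbb R^n}

\begin{document}

\title[Morgan's uncertainty principle and Schr\"odinger evolutions]{A short proof of Morgan's Uncertainty Principle for Schr\"odinger Evolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Escauriaza, Kenig, Ponce and Vega that extends Morgan's uncertainty principle to Schr\"odinger equations with complex, time dependent potentials. Duhamel's formula, run forward in time for negative frequencies and backward for positive ones, attaches to each solution a holomorphic function in a half-plane. The Phragm\'en--Lindel\"of principle forces this function to vanish. The constant obtained is explicit, and the solution is required to decay only in a half-space.
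\end{abstract}
\maketitle

\section{Introduction}

This paper concerns unique continuation from two times for solutions of
\begin{equation}\label{eq}
\partial_tu=i\left(\Delta u+V(x,t)u\right),\qquad (x,t)\in\Rn\times[0,1].
\end{equation}
The question is how fast $u(\cdot,0)$ and $u(\cdot,1)$ can both decay if $u\not\equiv0$. Throughout, the potential is complex valued and satisfies
\begin{equation}\label{V}
V\in L^\infty(\Rn\times[0,1]),\qquad
\rho(R):=\int_0^1\|V(\cdot,t)\|_{L^\infty(|x|>R)}\,dt\longrightarrow0\quad\text{as }R\to\infty.
\end{equation}

With the normalization $\widehat f(\xi)=(2\pi)^{-n/2}\int e^{-ix\cdot\xi}f(x)\,dx$, a free solution is given at time $1$ by
$$
e^{i\Delta}u_0(x)=(2i)^{-n/2}e^{i|x|^2/4}\,\widehat f(x/2),\qquad f=e^{i|\cdot|^2/4}u_0 .
$$
For $V=0$ the question is therefore answered by uncertainty principles. Hardy's theorem \cite{Ha} covers Gaussian decay. Morgan's theorem \cite{Mo} covers conjugate exponents $1<p<2$, $1/p+1/q=1$, and says for $n=1$ that
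$$
u_0=O(e^{-\alpha^p|x|^p/p}),\quad e^{i\Delta}u_0=O(e^{-\beta^q|x|^q/q}),\quad
2\alpha\beta>|\cos(p\pi/2)|^{1/p}
$$
imply $u_0\equiv0$. See \cite{BDJ} for higher dimensions and Nazarov \cite{Na} for decay on half-lines.

The classical proofs use complex analysis. To allow rough potentials, Escauriaza, Kenig, Ponce and Vega developed real variable methods, with which they extended Hardy's theorem \cite{EKPV06,EKPV08,EKPV10} and then Morgan's \cite{EKPV11}; a survey is \cite{FM}. The proof in \cite{EKPV11} applies a family of Appell transformations and superposes the linear exponential estimates of \cite{KPV}. It then derives weighted gradient bounds from a convexity computation, justified by parabolic regularization, and compares them with a lower bound coming from a Carleman inequality. The magnetic version of Huang and Wang \cite{HW} follows the same plan, and we know of no other proof. A recent application is \cite{JPR}.

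Our purpose is to prove the main result of \cite{EKPV11} (Theorem 2 there) without any of these steps. We state it with the constant that our argument gives; in \cite{EKPV11} the constant is left unspecified.

\begin{theorem}\label{T1}
Let $p\in(1,2)$, $1/p+1/q=1$, and put
$$
M_p=(2-p)^{p-2}\left(\frac{\sin(\pi/p)}{2p}\right)^p .
$$
Let $u\in C([0,1]:L^2(\Rn))$ solve \eqref{eq}, with $V$ as in \eqref{V}. Suppose that there are $a_0,a_1,a_2>0$ such that
\begin{equation}\label{h0}
\int_{\Rn}|u(x,0)|^2e^{2a_0|x|^p}dx<\infty
\end{equation}
and
\begin{equation}\label{h1}
\int_{\Rn}|u(x,1)|^2e^{2k|x|^p}dx<a_2\,e^{2a_1k^{q/(q-p)}}\qquad\text{for all }k\in\Z^+ .
\end{equation}
If $a_0\,a_1^{p-2}>M_p$, then $u\equiv0$.
\end{theorem}

Condition \eqref{h1} expresses decay of order $q$, and Theorem \ref{T1} will follow at once from the next statement. It also contains Corollaries 1 and 2 of \cite{EKPV11}.

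\begin{theorem}\label{T2}
Let $p,q,u,V$ be as in the first two sentences of Theorem \ref{T1}. Suppose that, for some $\alpha,\beta>0$,
\begin{equation}\label{half}
\int_{x_1>0}|u(x,0)|^2e^{2\alpha^px_1^p/p}dx+\int_{x_1>0}|u(x,1)|^2e^{2\beta^qx_1^q/q}dx<\infty .
\end{equation}
If $2\alpha\beta>\sin(\pi/p)$, then $u\equiv0$.
\end{theorem}

As in \cite{EKPV11}, the linear result passes to differences of solutions of semi-linear equations.

\begin{corollary}\label{C1}
Let $u_1,u_2\in C([0,1]:H^s(\Rn))$, $s>n/2$, solve $i\partial_tu+\Delta u=F(u,\overline u)$, where $F\in C^1$ and $F(0)=\partial_uF(0)=\partial_{\overline u}F(0)=0$. If $u_1-u_2$ satisfies \eqref{half} with $p\in(1,2)$ and $2\alpha\beta>\sin(\pi/p)$, then $u_1\equiv u_2$.
\end{corollary}

\underline{Remarks} (i) When $V=0$ and $n=1$, one can study the holomorphic function $\widehat u(z,1)=e^{-iz^2}\widehat u(z,0)$, whose two expressions give two incompatible bounds. The main point of this paper is that, for $\operatorname{Im}z$ large, a Neumann series produces a holomorphic function with the same two bounds for every $V$ satisfying \eqref{V}. The size of $V$ affects only the half-plane in which the function is defined.

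(ii) Several ingredients have earlier sources. Separating positive and negative frequencies after conjugation by $e^{\lambda x_1}$ is the idea of Kenig, Ponce and Vega \cite{KPV}. Lemma \ref{L1} is a qualitative form of their estimate, proved here from scratch. Green's functions split in this way, and holomorphic in a spectral parameter, define the Jost solutions in the inverse scattering theory of the KPI equation \cite{Ma,Zh}. Jost solutions and the growth of entire functions were used for two-time uniqueness, for discrete equations with time independent potentials, in \cite{JLMP}. Lemma \ref{L3} is function theory in the manner of \cite{Mo,Na}, and we claim no novelty for it or for the free case of Theorem \ref{T2}.

(iii) We do not claim that $M_p$ is optimal. The proof of Theorem \ref{T2} also works for $p=q=2$, where it gives the sharp threshold of \cite{EKPV10} for potentials satisfying \eqref{V}; see the remark that closes the Appendix.

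\vskip.1in

Section 2 contains the two-sided Duhamel formula and the weighted bounds. Section 3 constructs the holomorphic function and finishes the proof of Theorem \ref{T2}. Theorem \ref{T1} and Corollary \ref{C1} are deduced in Section 4. The lemma on holomorphic functions is proved in the Appendix.

\section{Proof of Theorem \ref{T2} : Weighted bounds}

We write $\|\cdot\|$ for the norm of $L^2=L^2(\Rn)$, and $X=C([0,1]:L^2)$ with the supremum norm. By \eqref{half} and Young's inequality, there is a constant $C$ such that for all $\lambda>0$
\begin{equation}\label{young}
\|e^{\lambda x_1}u(0)\|\le C\,e^{\lambda^q/(q\alpha^q)},\qquad
\|e^{\lambda x_1}u(1)\|\le C\,e^{\lambda^p/(p\beta^p)} .
\end{equation}

Let $z\in\C$, and let $w\in X$ solve
\begin{equation}\label{conj}
\partial_tw=i\left(\Delta+2iz\partial_{x_1}+V\right)w
\end{equation}
in the sense of distributions. With $\omega=|\xi|^2+2z\xi_1$, this reads $\partial_t\widehat w=-i\omega\widehat w+i\widehat{Vw}$. Integrating from either endpoint, we get, in $L^2_{loc}(d\xi)$,
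\begin{align*}
\widehat w(t)&=e^{-it\omega}\widehat w(0)+i\int_0^te^{-i(t-s)\omega}\,\widehat{Vw}(s)\,ds,\\
\widehat w(t)&=e^{i(1-t)\omega}\widehat w(1)-i\int_t^1e^{i(s-t)\omega}\,\widehat{Vw}(s)\,ds.
\end{align*}
Multiply the first line by a function $\chi(\xi_1)$, the second by $1-\chi(\xi_1)$, and add. This gives
\begin{equation}\label{duh}
w(t)=A(t)w(0)+B(1-t)w(1)+G(Vw)(t),
\end{equation}
where $A(\tau)$ and $B(\tau)$, $0\le\tau\le1$, are the Fourier multipliers with symbols
\begin{equation}\label{symb}
\chi(\xi_1)\,e^{-i\tau\omega}\qquad\text{and}\qquad(1-\chi(\xi_1))\,e^{i\tau\omega},
\end{equation}
and
$$
Gf(t)=i\int_0^tA(t-s)f(s)\,ds-i\int_t^1B(s-t)f(s)\,ds .
$$
We shall make two choices of $(z,\chi)$. In both, the symbols are bounded uniformly in $\xi$ and $\tau$. Hence $A$ and $B$ are strongly continuous in $\tau$, and $G$ maps $L^1([0,1]:L^2)$ into $X$.

\begin{lemma}\label{L1}
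For every $\lambda>0$, $\,e^{\lambda x_1}u\in X$.
\end{lemma}

\begin{proof}
We use \eqref{duh} with $z=0$, $w=u$ and the entire function
$$
\chi(\zeta)=\pi^{-1/2}\int_0^\infty e^{-(\zeta+s)^2}ds .
$$
It satisfies $1-\chi(\zeta)=\chi(-\zeta)$ and $|\chi(a+ib)|\le e^{b^2}\chi(a)$. Also $\chi(a)\le1$ for all real $a$, and $\chi(a)\le e^{-a^2}$ for $a\ge0$. Since $|e^{-i\tau(a+ib)^2}|=e^{2\tau ab}$ and $2\tau ab-a^2\le b^2$, it follows that
$$
|\chi(\pm\zeta)\,e^{\mp i\tau\zeta^2}|\le L:=e^{2\lambda^2}\qquad\text{for }0\le\operatorname{Im}\zeta\le\lambda,\quad0\le\tau\le1 .
$$

Let $Y\subset L^2$ be the Banach space with norm $\|f\|+\|e^{\lambda x_1}f\|$. For $f\in C_0^\infty$, shift the $\xi_1$ contour in the Fourier inversion formula. This shows that $e^{\lambda x_1}A(\tau)f$ is obtained from $e^{\lambda x_1}f$ by applying the first multiplier in \eqref{symb} with $\xi_1$ replaced by $\xi_1+i\lambda$. The same holds for $B(\tau)$ and the second multiplier. By density, $A(\tau)$ and $B(\tau)$ have norm at most $L$, and are strongly continuous in $\tau$, on $Y$ as well as on $L^2$.

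Choose $R$ with $L\rho(R)\le1/2$ and write \eqref{duh} as
$$
u=v+G(\mathbf 1_{|x|>R}Vu),\qquad v(t)=A(t)u(0)+B(1-t)u(1)+G(\mathbf 1_{|x|\le R}Vu)(t).
$$
Here $v\in C([0,1]:Y)$, because $u(0),u(1)\in Y$ and $\mathbf 1_{|x|\le R}Vu\in L^\infty([0,1]:Y)$. The map $w\mapsto v+G(\mathbf 1_{|x|>R}Vw)$ is a contraction of $C([0,1]:Y)$ and also of the larger space $X$. Its fixed point in the first space must equal its unique fixed point in the second, which is $u$.
\end{proof}

\section{Proof of Theorem \ref{T2} : The holomorphic function and conclusion}

From now on $z=\sigma+i\lambda$ with $\lambda>0$, and $\chi$ is the indicator function of $(-\infty,0)$. We denote the corresponding operators by $A_z,B_z,G_z$, and set $K_zw=G_z(Vw)$. The operator $P=B_z(0)$ is the projection onto the frequencies $\xi_1\ge0$.

Each symbol in \eqref{symb} is now supported in a half-space, where its modulus is $e^{-2\tau\lambda|\xi_1|}\le1$. The symbols are holomorphic in $z$, so by Cauchy's estimates their difference quotients in $z$ converge uniformly in $\xi$ and $\tau$. Therefore $f\mapsto A_z(\cdot)f$ and $K_z$, as operators $L^2\to X$ and $X\to X$, depend holomorphically on $z$ in operator norm.

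\begin{lemma}\label{L2}
There is $\lambda_0>0$ such that $\|K_z\|_{X\to X}\le1/2$ whenever $\lambda\ge\lambda_0$.
\end{lemma}

\begin{proof}
Let $f\in L^2$ be supported in $|x|\le R$, and write $\xi=(\xi_1,\xi')$. By Cauchy--Schwarz in $x_1$ and Plancherel in the other variables, $\int|\widehat f(\xi_1,\xi')|^2d\xi'\le(R/\pi)\|f\|^2$ for every $\xi_1$. Thus
$$
\|A_z(\tau)f\|^2,\ \|B_z(\tau)f\|^2\le\frac R\pi\,\|f\|^2\int_0^\infty e^{-4\tau\lambda\xi_1}d\xi_1=\frac{R}{4\pi\lambda\tau}\,\|f\|^2 .
$$
Use this for $\mathbf 1_{|x|\le R}Vw$, and use $\|A_z(\tau)\|,\|B_z(\tau)\|\le1$ for $\mathbf 1_{|x|>R}Vw$. As $\int_0^1|t-s|^{-1/2}ds\le2\sqrt2$, we obtain
$$
\|K_z\|_{X\to X}\le\rho(R)+\|V\|_\infty\sqrt{R/\lambda}.
$$
Take first $R$ and then $\lambda_0$ large.
\end{proof}

Let $\Pi=\{z:\lambda\ge\lambda_0\}$, so that $\|(I-K_z)^{-1}\|\le2$ for $z\in\Pi$. The function
$$
w_z(x,t)=e^{-izx_1+iz^2(t-1)}\,u(x,t)
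$$
solves \eqref{conj}, and belongs to $X$ by Lemma \ref{L1}. Formula \eqref{duh} says that
$$
(I-K_z)w_z=f_z+g_z,\qquad f_z(t)=A_z(t)w_z(0),\quad g_z(t)=B_z(1-t)w_z(1),
$$
and we have $\|f_z\|_X\le\|w_z(0)\|$ and $\|g_z\|_X\le\|Pw_z(1)\|$. Evaluating at $t=1$, define
\begin{equation}\label{Phi}
\Phi(z):=\big[(I-K_z)^{-1}f_z\big](1)=w_z(1)-\big[(I-K_z)^{-1}g_z\big](1).
\end{equation}
By \eqref{young} and dominated convergence, $w_z(0)=e^{-izx_1-iz^2}u(0)$ is a holomorphic $L^2$-valued function of $z$. So $\Phi$ is holomorphic in a neighborhood of $\Pi$. The two expressions in \eqref{Phi} give
\begin{gather}
\|\Phi(z)\|\le2\|w_z(0)\|=2e^{2\sigma\lambda}\|e^{\lambda x_1}u(0)\|,\label{b0}\\
\|\Phi(z)-w_z(1)\|\le2\|Pw_z(1)\|.\label{b1}
\end{gather}
In particular $\|\Phi(z)\|\le3\|w_z(1)\|=3\|e^{\lambda x_1}u(1)\|$. Together with \eqref{b0} and \eqref{young}, this shows that for each $\phi\in L^2$ the function $\Psi(z)=(\Phi(z),\phi)$ satisfies the hypothesis of the following lemma, which is proved in the Appendix.

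\begin{lemma}\label{L3}
Let $p\in(1,2)$, and let $\Psi$ be holomorphic in a neighborhood of $\Pi$ with
\begin{equation}\label{two}
\log|\Psi(\sigma+i\lambda)|\le C+\min\Big\{\frac{\lambda^p}{p\beta^p},\ 2\sigma\lambda+\frac{\lambda^q}{q\alpha^q}\Big\}\qquad\text{in }\Pi .
\end{equation}
If $2\alpha\beta>\sin(\pi/p)$, then $\Psi=0$ in $\Pi$.
\end{lemma}

Hence $\Phi=0$ in $\Pi$, and \eqref{b1} becomes $\|w_z(1)\|\le2\|Pw_z(1)\|$. Take $z=\sigma+i\lambda_0$ and put $\psi=e^{\lambda_0x_1}u(1)$. Then $w_z(1)=e^{-i\sigma x_1}\psi$, so
$$
\|\psi\|^2\le4\int_{\xi_1\ge\sigma}|\widehat\psi(\xi)|^2d\xi\qquad\text{for every }\sigma\in\R .
$$
Letting $\sigma\to+\infty$ gives $u(1)=0$. The usual Duhamel formula then yields $\|u(t)\|\le\|V\|_\infty\int_t^1\|u(s)\|\,ds$, and $u\equiv0$ by Gronwall's inequality. \qed

\section{Proof of Theorem \ref{T1} and Corollary \ref{C1}}

\begin{proof}[Proof of Theorem \ref{T1}]
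Define $\alpha,b>0$ by
$$
a_0=\alpha^p/p,\qquad a_1^{2-p}=(2-p)^{2-p}\,p^{p-1}\,b^{-p}.
$$
Then $a_0a_1^{p-2}=(2-p)^{p-2}(\alpha b/p)^p$, so the condition $a_0a_1^{p-2}>M_p$ means that $2\alpha b>\sin(\pi/p)$. Use \eqref{h1} with $k=\lceil b^qr^{q-p}/p\rceil$. Since $q/(q-p)=1/(2-p)$, we have as $r\to\infty$
$$
kr^p\sim(br)^q/p,\qquad a_1k^{q/(q-p)}\sim(2-p)(br)^q/p,
$$
and therefore
$$
\int_{|x|>r}|u(x,1)|^2dx\le a_2\,e^{2a_1k^{q/(q-p)}-2kr^p}=a_2\,e^{-(2+o(1))(br)^q/q}.
$$
Summing over the shells $j<|x|\le j+1$, we get $e^{\beta^q|x|^q/q}u(1)\in L^2$ for every $\beta<b$. Choose such a $\beta$ with $2\alpha\beta>\sin(\pi/p)$. In view of \eqref{h0}, Theorem \ref{T2} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
The difference $u_1-u_2$ solves \eqref{eq} with
$$
V=-\big(F(u_1,\overline u_1)-F(u_2,\overline u_2)\big)/(u_1-u_2),
$$
where we set $V=0$ if $u_1=u_2$. By Sobolev embedding and compactness of $[0,1]$, the $u_j$ are bounded and tend to $0$ as $|x|\to\infty$, uniformly in $t$. By the mean value theorem the same is true of $V$. So \eqref{V} holds and Theorem \ref{T2} applies.
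\end{proof}

\section{Appendix}

We prove Lemma \ref{L3} from two textbook facts (see \cite[Chapter III]{Ko}).

\vskip.05in
(a) \emph{Phragm\'en--Lindel\"of principle.} Let $\Omega$ be an open subset of a sector of opening less than $\pi/p$. Let $v$ be subharmonic near $\overline\Omega$, with $v\le C(1+|z|^p)$ in $\Omega$. If $v$ is bounded above on $\partial\Omega$, then it is bounded above in $\Omega$. (Apply the maximum principle to $v-\epsilon\operatorname{Re}\,(e^{-i\theta_1}z)^s$, where $\arg z=\theta_1$ bisects the sector and $s$ is slightly larger than $p$, and let $\epsilon\to0$.)

\vskip.05in
(b) \emph{The logarithmic integral.} If $\Psi$ is holomorphic near $\Pi$, and is bounded and not identically zero in $\Pi$, then
$$
\int_{\R}\frac{\log|\Psi(\sigma+i\lambda_0)|}{1+\sigma^2}\,d\sigma>-\infty .
$$

\begin{proof}[Proof of Lemma \ref{L3}]
Since $2\alpha\beta>\sin(\pi/p)=\sin(\pi/q)$, we can fix $\mu$ with
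$$
\frac{\sin^p(\pi/q)}{p\beta^p}<\mu<\frac{(2\alpha)^p}{p}.
$$
The function
$$
h(re^{i\theta})=\mu\,r^p\,\frac{\sin\big(p(\pi/2-\theta)\big)}{\sin(p\pi/2)}
$$
is harmonic in the upper half-plane. It equals $\mu r^p$, $0$ and $-\mu r^p$ at $\theta=\pi/q$, $\pi/2$ and $\pi$, respectively. In particular $h>\lambda^p/(p\beta^p)$ on the ray $\theta=\pi/q$. By continuity the same holds on a ray $\theta=\theta_0$ with $\pi/q<\theta_0<\pi/2$. Let
$$
\Omega=\Big\{\sigma+i\lambda:\ \lambda>\lambda_0,\ -\frac{\lambda^{q-1}}{2\alpha^q}<\sigma<\lambda\cot\theta_0\Big\},\qquad v=\log|\Psi|-h .
$$
The set $\Omega$ lies in a sector of opening $\pi-\theta_0<\pi/p$, and $v\le C'(1+|z|^p)$ there.

The bottom of $\Omega$ is compact. On its right side, $v\le C$ by the first bound in \eqref{two}. On its left side,
$$
2\sigma\lambda+\frac{\lambda^q}{q\alpha^q}=-\frac{\lambda^q}{p\alpha^q}=-\frac{(2\alpha)^p}{p}\,|\sigma|^p ,
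$$
and, because $q>2$, we have $\theta\to\pi$ and $|\sigma|/r\to1$ as $r\to\infty$. The second bound in \eqref{two} thus gives $v\le C-\big((2\alpha)^p/p-\mu+o(1)\big)r^p$ on that side. By (a), $v$ is bounded above in $\Omega$. As $h$ vanishes on the imaginary axis, $\Psi$ is bounded on $\{i\lambda:\lambda\ge\lambda_0\}$.

By \eqref{two}, $\Psi$ is also bounded on the line $\lambda=\lambda_0$. Since $\pi/2<\pi/p$, we may apply (a) to $\log|\Psi|$ in each of the quadrants $\{\lambda>\lambda_0,\ \pm\sigma>0\}$. So $\Psi$ is bounded in $\Pi$. Finally $\log|\Psi(\sigma+i\lambda_0)|\le C''-2\lambda_0|\sigma|$ for $\sigma<0$, and (b) forces $\Psi=0$.
\end{proof}

\underline{Remark} Sections 2 and 3 use $p<2$ only through Lemma \ref{L3}, and that lemma remains true for $p=q=2$. Indeed, \eqref{two} then shows that $e^{iz^2/2}\Psi(z)$ is bounded in the part of $\Pi$ outside the sector $-\lambda/(2\alpha^2)<\sigma<\lambda/(2\beta^2)$, and is $O(e^{-\lambda_0|\sigma|})$ on the line $\lambda=\lambda_0$. If $2\alpha\beta>1$, the opening of this sector is less than $\pi/2$, so (a) and (b) give $\Psi=0$. Hence Theorem \ref{T2} also holds for $p=2$.

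\end{document}
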